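\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient conditions for large deviations\\ of Metropolis-Hastings chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Metropolis-Hastings chains, with continuous positive target and proposal densities and a bounded proposal density, satisfy a large deviation principle (LDP) for their empirical measures. The Lyapunov condition of Milinanni and Nyquist turns out to be necessary as well as sufficient, even if arbitrary rate functions are allowed. This gives necessary and sufficient criteria for the Independent Metropolis-Hastings sampler and the Metropolis-adjusted Langevin algorithm with general targets. It also shows that Random Walk Metropolis never satisfies an LDP, contrary to a conjecture. On the other hand, every such chain satisfies an LDP once mass is allowed to escape to infinity, at a constant cost $\kappa$ per unit of mass. The chain is geometrically ergodic if and only if $\kappa>0$, and the LDP on the original space holds if and only if $\kappa=\infty$.
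\end{abstract}

\section{Introduction}\label{sec:intro}

The Metropolis-Hastings (MH) algorithm \cite{Met53,Has70} turns a proposal distribution into a Markov chain $\{X_i\}$ with a prescribed invariant distribution $\pi$. Three standard choices of proposal give the Independent Metropolis-Hastings (IMH) sampler, the Random Walk Metropolis (RWM) algorithm \cite{MT96} and the Metropolis-adjusted Langevin algorithm (MALA) \cite{RT96}.

The output of such a sampler is the empirical measure $L^n=\frac1n\sum_{i<n}\delta_{X_i}$, so its performance can be measured by how unlikely it is that $L^n$ is far from $\pi$. The large deviation theory of Donsker and Varadhan \cite{DV76} addresses this question. It has been used to analyse parallel tempering \cite{DLPD12}, irreversible Langevin samplers \cite{RS15} and the zig-zag process \cite{BNS21}, and to tune MH algorithms \cite{Mil24}.

For MH chains on a continuous state space $S$, Milinanni and Nyquist \cite{MN24} proved a large deviation principle (LDP) on $\cP(S)$ under a Lyapunov condition, Assumption (A.3) below. In \cite{MN26} they checked this condition for densities of the form $e^{-\gamma|x|^\beta}$, and obtained LDPs for IMH and MALA in certain ranges of the parameters. They also showed that (A.3) fails for RWM and for MALA in the remaining ranges, which leaves the LDP undecided there. In \cite[Section 5]{MN26} they conjecture that (A.3) is not necessary, and that geometrically ergodic RWM chains satisfy an LDP, possibly with another rate function.

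In this paper we settle these questions under the standing regularity assumptions of \cite{MN24,MN26}, with a positive target density. Theorem \ref{thm:compact} shows that every MH chain satisfies an LDP on every metric compactification of $S$, with no stability assumption. On the one-point compactification the rate function is explicit in terms of one constant $\kappa\in[0,\infty]$, the cost of sending mass to infinity. Theorem \ref{thm:equiv} shows that an LDP on $\cP(S)$, with any rate function at all, holds if and only if $\kappa=\infty$, and that this is equivalent to (A.3). Both conjectures are therefore false on $\cP(S)$. Theorems \ref{thm:IMH} and \ref{thm:MALA} characterise the LDP for IMH and MALA with general targets, and contain the two main theorems of \cite{MN26} as special cases. For instance, MALA satisfies the LDP for every strongly convex potential with $L$-Lipschitz gradient when the step size is below $4/L$, and the constant $4$ is sharp.

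The closest general result is due to Wu \cite{Wu04}, who proved that the Donsker-Varadhan Lyapunov condition is necessary for the Donsker-Varadhan LDP of a strong Feller, topologically transitive kernel. No power of an MH kernel is strong Feller unless rejections never occur, so that result does not apply here. Rejections also rule out the weak LDP of Daures \cite{Dau26}, which needs transition densities. LDPs with a cost at infinity were proved for one-dimensional constrained processes by Budhiraja and Dupuis \cite{BD03}, a paper that \cite{MN26} suggests as a model for RWM, and for nearest-neighbour walks on $\mathbb Z$ by Fatras \cite{Fat26}.

Several of our tools come from earlier work. The use of Feynman-Kac operators on $L^2(\pi)$, and lower bounds by tilting, are classical; see \cite{DS89,Wu00,LW09}. Lower semi-continuous envelopes appear as rate functions of reversible jump processes in \cite{DL15}. The constant $\kappa$ is defined as in Persson's formula for the essential spectrum; see \cite{Wu04} for Markov chains. The idea of refuting an LDP with a closed set of escaping empirical measures is from Baxter, Jain and Varadhan \cite{BJV91}. Compactness of the acceptance part of an MH kernel was used by Atchad\'e and Perron \cite{AP07}, and the symmetrised acceptance density by Herv\'e and Ledoux \cite{HL16}, in both cases to study spectral gaps.

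Section \ref{sec:prelim} contains notation and background. In Section \ref{sec:spectral} we define $\kappa$ and reformulate (A.3). The main results are stated in Section \ref{sec:main}, compared with geometric ergodicity in Section \ref{sec:discussion}, and proved in Section \ref{sec:proofs}. The proofs for MALA and the computation of $\kappa$ in examples are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

The state space $S$ is a non-empty open subset of $\R^d$, and $\lambda$ is Lebesgue measure. We write $x\to\infty$ when $x$ leaves every compact subset of $S$. Fix non-empty compact sets $C_j$ with $C_j\subset C_{j+1}^\circ$ and $\bigcup_jC_j=S$, and continuous functions $\chi_j$ with $\one_{C_j}\le\chi_j\le\one_{C_{j+1}}$.

Spaces $\cP(\cdot)$ of probability measures carry the topology of weak convergence. For a function $f$ we write $\mu(f)=\int f\,d\mu$. Relative entropy is denoted by $R(\cdot\,\|\,\cdot)$, and $A(\mu)$ is the set of $\xi\in\cP(S^2)$ with both marginals equal to $\mu$. A \emph{compactification} of $S$ is a compact metric space $\bar S$ that contains $S$ as a dense open subspace. Then $\cP(S)$ is a subspace of the compact space $\cP(\bar S)$. The one-point compactification is $S_\infty=S\cup\{\infty\}$. We use the convention $0\cdot\infty=0$.

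The inner product of $L^2(\pi)$ is $(\cdot,\cdot)$, and $\|\cdot\|$ is the norm of both functions and operators on this space. Functions also act as multiplication operators. If $T$ is self-adjoint and preserves positivity, then $|(h,Th)|\le(|h|,T|h|)$, so
\begin{equation}\label{eq:rayleigh}
\|T\|=\sup\{(h,Th):h\ge0,\ \|h\|=1\}.
\end{equation}

\subsection{The Metropolis-Hastings algorithm}\label{sec:MH}

The following assumptions are in force throughout.
\begin{itemize}
\item[(A.1)] The target $\pi$ has a continuous positive density $\pi(x)$ on $S$.
\item[(A.2)] The proposal has a continuous positive density $J(y|x)$ on $S^2$, and $\bar J=\sup J<\infty$.
\end{itemize}
These are the assumptions of \cite{MN24,MN26}, except that we do not let $\pi(x)$ vanish on a null set, where the Hastings ratio would be undefined. The MH kernel is $K(x,dy)=a(x,y)\,dy+r(x)\delta_x(dy)$, with
\[
a(x,y)=\min\Big\{1,\frac{\pi(y)J(x|y)}{\pi(x)J(y|x)}\Big\}J(y|x),\qquad r(x)=1-\int_Sa(x,y)\,dy .
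\]
We write $\PP_x$ for the law of the chain started at $x$, and $K_ah(x)=\int a(x,y)h(y)\,dy$ for the acceptance part, so that $K=K_a+r$.

By Scheff\'e's lemma, $x\mapsto J(\cdot|x)$ is continuous into $L^1(\lambda)$, and hence so is $x\mapsto a(x,\cdot)$. Thus $r$ is continuous and $K$ is Feller. Since $a$ is continuous and positive, $r<1$, the chain is irreducible and aperiodic, and compact sets are small. The kernel of $K_a$ with respect to $\pi$ is symmetric and satisfies
\begin{equation}\label{eq:k}
k(x,y):=\frac{a(x,y)}{\pi(y)}\le\frac{\bar J}{\pi(x)} .
\end{equation}
Hence $K$ and $K_a$ are self-adjoint contractions of $L^2(\pi)$. For compact $C$, the operators $\one_CK_a$ and $K_a\one_C$ have bounded kernels, so they are Hilbert-Schmidt and in particular compact.

\subsection{Large deviation principle for the empirical measures of MH chains}\label{sec:LDP}

We say that $\{L^n\}$ satisfies the \emph{large deviation bounds} on a space of measures, with a function $I'$ taking values in $[0,\infty]$, if
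\[
\liminf_{n\to\infty}\frac1n\log\PP_x(L^n\in G)\ge-\inf_GI',\qquad
\limsup_{n\to\infty}\frac1n\log\PP_x(L^n\in F)\le-\inf_FI'
\]
for all open $G$ and closed $F$. It satisfies the \emph{LDP} with rate function $I'$ if, in addition, $I'$ has compact sub-level sets. The Donsker-Varadhan functional is
\begin{equation}\label{eq:I}
I(\mu)=\inf_{\xi\in A(\mu)}R(\xi\,\|\,\mu\otimes K),\qquad\mu\in\cP(S).
\end{equation}
The main theorem of \cite{MN24}, which our proofs do not use, gives the LDP on $\cP(S)$ with rate function $I$ under the following condition.
\begin{itemize}
\item[(A.3)] There is a measurable $U:S\to[0,\infty)$, bounded on compact sets, such that $F_U=U-\log Ke^U$ is bounded below and $F_U(x)\to\infty$ as $x\to\infty$.
\end{itemize}

We need some elementary properties of $I$. Clearly $I(\pi)=0$. Relative entropy is jointly convex and jointly lower semi-continuous \cite[Lemma 1.4.3]{DE97}, $K$ is Feller, and measures with tight marginals are tight. Therefore $I$ is convex and lower semi-continuous on $\cP(S)$. Next, the inequality $R(\xi\|\xi')\ge\xi(\psi)-\log\xi'(e^\psi)$ with $\psi(x,y)=\log(u(y)/Ku(x))$ gives
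\begin{equation}\label{eq:DV}
I(\mu)\ge\int_S\log\frac{u}{Ku}\,d\mu
\end{equation}
for all measurable $u$ bounded away from $0$ and $\infty$. Finally, if $\mu$ has finite support, any $\xi\in A(\mu)$ with $\xi\ll\mu\otimes K$ is carried by the diagonal. Hence
\begin{equation}\label{eq:atomic}
I(\mu)=\mu(-\log r)\ge\mu(1-r)\qquad\text{if $\mu$ has finite support.}
\end{equation}

\section{An equivalent spectral formulation of (A.3)}\label{sec:spectral}

For a Borel set $B\subseteq S$, let $\rho(B)=\|\one_BK\one_B\|$. This is increasing in $B$. Put $B_j=S\setminus C_j$ and define
\begin{equation}\label{eq:kappa}
\rho=\lim_{j\to\infty}\rho(B_j),\qquad\kappa=-\log\rho\in[0,\infty].
\end{equation}
We call $\kappa$ the \emph{cost at infinity}. It can be estimated as follows.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] For every measurable $u:S\to(0,\infty)$, we have $\rho(B)\le\sup_BKu/u$.
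\item[(b)] If $E\subseteq B$ and $\pi(E)>0$, then $\rho(B)\ge\inf_{x\in E}K(x,E)$.
\item[(c)] Let $\alpha=\lim_j\|\one_{B_j}K_a\one_{B_j}\|$ and $r_\infty=\limsup_{x\to\infty}r(x)$. Then $\max\{\alpha,r_\infty\}\le\rho\le\alpha+r_\infty$. Moreover, $K_a$ is compact if and only if $\alpha=0$, and in that case $\rho=r_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Schur's test. For $h$ supported in $B$, integrate
\[
2h(x)h(y)\le h(x)^2\frac{u(y)}{u(x)}+h(y)^2\frac{u(x)}{u(y)}
\]
against the symmetric measure $\pi\otimes K$ and use \eqref{eq:rayleigh}. For (b), take $h$ proportional to $\one_E$ in \eqref{eq:rayleigh}.

The inequalities in (c) hold because both terms of $K=K_a+r$ preserve positivity, and the operator $r\one_{B_j}$ has norm $\sup_{B_j}r$. The operator $K_a-\one_{B_j}K_a\one_{B_j}=\one_{C_j}K_a+\one_{B_j}K_a\one_{C_j}$ is compact, so $\alpha=0$ implies that $K_a$ is compact. Conversely, $\one_{B_j}\to0$ strongly, so $\|\one_{B_j}K_a\|\to0$ if $K_a$ is compact.
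\end{proof}

For continuous $f:S\to\R$, let $T_f=e^{f/2}Ke^{f/2}$ and $\Lambda(f)=\log\|T_f\|$. Testing on indicators of small balls shows that
\begin{equation}\label{eq:diag}
e^{f(x)}r(x)\le\|T_f\|\qquad\text{for every }x\in S.
\end{equation}
The next lemma uses \eqref{eq:k} and \eqref{eq:diag} to turn an $L^2$ bound into a bound at every starting point.

\begin{lemma}\label{lem:resolvent}
Let $f$ be continuous, with $e^f\in L^1(\pi)$ and $\|T_f\|<1$. Then
\[
u(x)=\sum_{n\ge0}\EE_x\exp\Big\{\sum_{i=0}^{n-1}f(X_i)\Big\}
\]
is bounded on compact sets, $u\ge1$, and $e^fKu\le u$.
\end{lemma}

\begin{proof}
The terms of the series are $u_0=1$ and $u_n=(e^fK)^n1=e^{f/2}T_f^{n-1}(e^{f/2})$ for $n\ge1$. Hence $\int u_n\,d\pi\le\|T_f\|^{n-1}\int e^f\,d\pi$, and $M=\int u\,d\pi$ is finite. By \eqref{eq:k} and \eqref{eq:diag}, the partial sums $v_N=\sum_{n\le N}u_n$ satisfy
\[
v_N(x)\le v_{N+1}(x)=1+e^{f(x)}Kv_N(x)\le1+\frac{e^{f(x)}\bar JM}{\pi(x)}+\|T_f\|\,v_N(x).
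\]
By induction each $v_N(x)$ is finite, and therefore $(1-\|T_f\|)u(x)\le1+e^{f(x)}\bar JM/\pi(x)$. Monotone convergence gives $u=1+e^fKu$.
\end{proof}

\begin{proposition}\label{prop:A3}
The following are equivalent: Assumption (A.3) holds; $\kappa=\infty$; the operator $K_a$ is compact and $r(x)\to0$ as $x\to\infty$.
\end{proposition}

\begin{proof}
The last two conditions are equivalent by Lemma \ref{lem:basic}(c). Under (A.3), Lemma \ref{lem:basic}(a) with $u=e^U$ gives $\rho=0$.

Suppose that $K_a$ is compact and $r\to0$. Then $\|\one_{B_j}K\|\to0$. Let $\phi_0=1$, and let $\{\phi_j\}_{j\ge1}$ be a subsequence of $\{1-\chi_j\}$ with $\|\phi_jK\|\le2^{-j}$. The sum $\Phi=\sum_{j\ge0}\phi_j$ is locally finite, so $\Phi$ is continuous. Also $\Phi\ge1$, and $\Phi(x)\to\infty$ as $x\to\infty$. Since $K1=1$, the function $\phi_j$ has $L^2(\pi)$ norm at most $2^{-j}$, so $\Phi\in L^2(\pi)$. By self-adjointness,
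\[
\|\Phi K\Phi\|\le\sum_{i,j\ge0}\|\phi_iK\phi_j\|\le\sum_{i,j\ge0}2^{-\max\{i,j\}}<\infty .
\]
Thus Lemma \ref{lem:resolvent} applies to $f=2\log\Phi-c$ for a large constant $c$. The function $U=\log u$ has $F_U\ge f$, so it satisfies (A.3).
\end{proof}

\section{Main results}\label{sec:main}

We begin with results for arbitrary MH chains, and then treat IMH, MALA and RWM in turn. The proofs are in Section \ref{sec:proofs} and the Appendix.

\subsection{General Metropolis-Hastings chains}

\begin{theorem}\label{thm:compact}
Let $\bar S$ be a compactification of $S$. Extend $I$ by $+\infty$ to $\cP(\bar S)$, and let $\bar I$ be its lower semi-continuous envelope. For every $x\in S$, the sequence $\{L^n\}$ satisfies the LDP on $\cP(\bar S)$ under $\PP_x$ with rate function $\bar I$. This function is convex and equals $I$ on $\cP(S)$. If $\bar S=S_\infty$, then
\begin{equation}\label{eq:Ibar}
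\bar I\big((1-\theta)\mu+\theta\delta_\infty\big)=(1-\theta)I(\mu)+\theta\kappa,\qquad\mu\in\cP(S),\ \theta\in[0,1].
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:equiv}
The following are equivalent:
\begin{itemize}
\item[i)] $\kappa=\infty$;
\item[ii)] Assumption (A.3) holds;
\item[iii)] for every $x\in S$, $\{L^n\}$ satisfies the LDP on $\cP(S)$ with rate function $I$;
\item[iv)] for some $x\in S$, $\{L^n\}$ satisfies the large deviation bounds on $\cP(S)$ with some function $I':\cP(S)\to[0,\infty]$.
\end{itemize}
\end{theorem}

When these conditions hold we say that \emph{the LDP holds on $\cP(S)$}. Even when they fail, Theorem \ref{thm:compact} gives the lower bound for open subsets of $\cP(S)$ and the upper bound for compact subsets, both with the function $I$. It also shows that $I$ still governs the quantities used to assess a sampler. In particular, part (b) below justifies for every MH chain the performance measure proposed in \cite{MN26,Mil24}.

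\begin{corollary}\label{cor:obs}
Let $x\in S$.
\begin{itemize}
\item[(a)] For every bounded continuous $f:S\to\R^p$, the averages $L^n(f)$ satisfy the LDP. The rate function is the lower semi-continuous envelope of $z\mapsto\inf\{I(\mu):\mu(f)=z\}$.
\item[(b)] Let $S=\R^d$ and let $d_{LP}$ be the L\'evy-Prohorov metric. For all but countably many $\delta>0$,
\[
\lim_{n\to\infty}\frac1n\log\PP_x\big(d_{LP}(L^n,\pi)\ge\delta\big)=-\inf\{I(\mu):d_{LP}(\mu,\pi)\ge\delta\}.
\]
\end{itemize}
\end{corollary}

\subsection{Independent Metropolis-Hastings algorithm}

Here $J(y|x)=\hat J(y)$. Let $w=\pi/\hat J$ be the importance weight and $w_\infty=\limsup_{x\to\infty}w(x)$.

\begin{theorem}\label{thm:IMH}
For IMH,
\begin{equation}\label{eq:IMH}
e^{-\kappa}=\int_S\Big(1-\frac{w(y)}{w_\infty}\Big)_+\hat J(y)\,dy,
\end{equation}
where the right-hand side is $0$ if $w_\infty=0$ and $1$ if $w_\infty=\infty$. The LDP holds on $\cP(S)$ if and only if $w(x)\to\inf_Sw$ as $x\to\infty$.
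\end{theorem}

In particular, the LDP holds whenever $\pi/\hat J\to0$ or $\pi=\hat J$. This includes all the cases in \cite[Theorem 2]{MN26}.

\subsection{Metropolis-adjusted Langevin algorithm}

Let $S=\R^d$ and $\pi\propto e^{-V}$ with $V\in C^1(\R^d)$. With $\varphi$ the centred Gaussian density with covariance $\eps\,\mathrm{Id}$, the proposal is
\[
J(y|x)=\varphi(y-m(x)),\qquad m(x)=x-\frac\eps2\nabla V(x).
\]
For $z,z'\in\mathbb Z^d$, let $Q_z=z+[0,1]^d$ and
\begin{equation}\label{eq:s}
s(x,y)=\sqrt{a(x,y)a(y,x)},\qquad\sigma(z,z')=\int_{Q_z}\int_{Q_{z'}}s(x,y)\,dy\,dx .
\end{equation}
The quantity $\sigma$ measures how easily the chain moves back and forth between two cubes. Our criterion is simplest when there is a constant $L_0$ such that
\begin{equation}\label{eq:semi}
V(x+z)\ge V(x)+\langle\nabla V(x),z\rangle-L_0\qquad\text{for all }x\in\R^d,\ |z|\le1 .
\end{equation}
This holds if $V$ is convex, if $\nabla V$ is Lipschitz, if $\nabla V$ is bounded, and for sums of such functions.

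\begin{theorem}\label{thm:MALA}
Consider MALA with step size $\eps>0$.
\begin{itemize}
\item[(a)] The LDP holds on $\cP(\R^d)$ if and only if $r(x)\to0$ as $|x|\to\infty$ and $\sigma(z,z')\to0$ as $\min\{|z|,|z'|\}\to\infty$.
\item[(b)] Assume \eqref{eq:semi}. The LDP holds on $\cP(\R^d)$ if and only if $r(x)\to0$ and $|\nabla V(x)|\to\infty$ as $|x|\to\infty$. Whenever $|\nabla V(x)|\to\infty$, we have $e^{-\kappa}=\limsup_{|x|\to\infty}r(x)$.
\item[(c)] Suppose that $V$ agrees outside a compact set with a convex function $V_0\in C^1(\R^d)$. The LDP holds on $\cP(\R^d)$ in each of the following cases:
\begin{itemize}
\item[i)] $V_0$ is strongly convex, $\nabla V_0$ is $L$-Lipschitz, and $\eps L<4$;
\item[ii)] $V_0$ is $C^2$ outside a compact set, and $|\nabla V_0(x)|\to\infty$ and $\nabla^2V_0(x)\to0$ as $|x|\to\infty$.
\end{itemize}
\end{itemize}
\end{theorem}

For $V_0=\gamma|x|^\beta$, case i) is $\beta=2$ with $\eps\gamma<2$, and case ii) is $1<\beta<2$. Part (c) therefore contains \cite[Theorem 3]{MN26}, together with the extension to targets prescribed only in the tails that is conjectured in \cite[Section 5]{MN26}. The Gaussian target shows that the condition $\eps L<4$ cannot be weakened; see Table \ref{tab}.

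\subsection{Random Walk Metropolis algorithm}

Here $S=\R^d$ and $J(y|x)=\hat J(y-x)$, with $\hat J$ even.

\begin{theorem}\label{thm:RWM}
For RWM, $\kappa\le\log2$ for every target and proposal. Hence there is no starting point and no function $I'$ for which the large deviation bounds hold on $\cP(\R^d)$.
\end{theorem}

The value $\log2$ is attained, for example by Gaussian targets.

\section{LDP, Lyapunov condition and geometric ergodicity: Summary and discussion}\label{sec:discussion}

The constant $\kappa$ also decides geometric ergodicity. Criteria of this kind are well known in terms of the essential spectral radius \cite{Wu04,AP07,HL16}. We include a short proof.

\begin{proposition}\label{prop:GE}
The MH chain is geometrically ergodic if and only if $\kappa>0$.
\end{proposition}

There are thus three regimes. If $\kappa=\infty$, the chain is geometrically ergodic and the LDP holds on $\cP(S)$. If $0<\kappa<\infty$, it is geometrically ergodic and the LDP fails on $\cP(S)$. If $\kappa=0$, both properties fail. In every regime, \eqref{eq:Ibar} describes the large deviations on $\cP(S_\infty)$. For the tails studied in \cite{MN26}, $\kappa$ can be computed exactly.

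\begin{proposition}\label{prop:table}
Let $\pi\propto e^{-V}$, where $V\in C^1(\R^d)$ and $V(x)=\gamma|x|^\beta$ outside a compact set, with $\gamma,\beta>0$. For MALA and RWM, in every dimension, $\kappa$ is as in Table \ref{tab}. For RWM with $\beta=1$,
\begin{equation}\label{eq:RWM1}
e^{-\kappa}=1-\frac12\min_{|v|=1}\int_{\R^d}\big(1-e^{-\gamma|\langle v,z\rangle|/2}\big)^2\hat J(z)\,dz .
\end{equation}
\end{proposition}

\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\toprule
&&$\kappa$&Geometric ergodicity&LDP on $\cP(S)$\\
\midrule
IMH&$w_\infty=\inf w$&$\infty$&yes&yes\\
&$\inf w<w_\infty<\infty$&\eqref{eq:IMH}&yes&no\\
&$w_\infty=\infty$&$0$&no&no\\
\midrule
MALA&$\beta<1$&$0$&no&no\\
&$\beta=1$&$\eps\gamma^2/8$&yes&no\\
&$1<\beta<2$, or $\beta=2$ and $\eps\gamma<2$&$\infty$&yes&yes\\
&$\beta=2$ and $\eps\gamma=2$&$\log2$&yes&no\\
&$\beta>2$, or $\beta=2$ and $\eps\gamma>2$&$0$&no&no\\
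\midrule
RWM&$\beta<1$&$0$&no&no\\
&$\beta=1$&\eqref{eq:RWM1}&yes&no\\
&$\beta>1$&$\log2$&yes&no\\
\bottomrule
\end{tabular}
\caption{The cost at infinity. For IMH the target and proposal are arbitrary. For MALA and RWM the target is as in Proposition \ref{prop:table}; see Remark \ref{rem:origin} for targets with a singularity at the origin.}
\label{tab}
\end{table}

For IMH, even uniform ergodicity does not imply the LDP. Take $\hat J=(\pi+\nu)/2$, where $\pi$ and $\nu$ are Gaussian densities and $\nu/\pi\to0$. Then $w\le2$, so the chain is uniformly ergodic \cite{MT96}, but $w_\infty=2>\inf w$.

For MALA, the ergodicity column differs in two places from \cite[Table 1]{MN26}. For $\beta=1$, no condition on $\sqrt\eps\gamma$ is needed. For $\beta=2$ and $\eps\gamma=2$ the chain is geometrically ergodic, although it is listed there as not being so when $d=1$. Indeed, for a Gaussian target it is then an RWM chain in which each accepted move is followed by a change of sign. For RWM in one dimension with finite-range proposals, the expressions for $e^{-\kappa}$ with $\beta\ge1$ appear in \cite{HL16}, in an upper bound on the essential spectral radius.

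A finite $\kappa$ has a practical consequence for unbounded observables. Let $f\ge0$ be continuous with $f(x)\to\infty$, and set $f(\infty)=\infty$. For every $z$, the set $\{\nu:\nu(f)>z\}$ is open in $\cP(S_\infty)$ and contains $(1-\theta)\pi+\theta\delta_\infty$ for all $\theta>0$. By \eqref{eq:Ibar}, $\PP_x(L^n(f)>z)=e^{-o(n)}$ if $\kappa<\infty$. For example, the RWM estimate of a second moment never concentrates at an exponential rate.

Our results concern the weak topology and proposals satisfying (A.2). We do not treat stronger topologies or proposals without a density.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of the LDP on a compactification}

Let $\Xi$ be the set of probability measures $\xi=\zeta\cdot(\pi\otimes K)$, where $\zeta:S^2\to(0,\infty)$ is measurable, symmetric, and bounded away from $0$ and $\infty$. Define
\[
I_0(\mu)=\inf\{R(\xi\,\|\,\mu\otimes K):\xi\in\Xi\cap A(\mu)\},
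\]
with $\inf\emptyset=\infty$. Then $I_0\ge I$, and $I_0$ is convex because $\Xi$ is. We prove the lower bound for $I_0$, where it is easy, and pass to $I$ by duality.

\begin{lemma}\label{lem:lower}
If $G\subseteq\cP(S)$ is open and $x\in S$, then $\liminf_n\frac1n\log\PP_x(L^n\in G)\ge-\inf_GI_0$.
\end{lemma}

\begin{proof}
Let $\mu\in G$ and $\xi=\zeta\cdot(\pi\otimes K)\in\Xi\cap A(\mu)$. Put
\[
\ell(x,y)=\frac{\zeta(x,y)}{\int\zeta(x,z)K(x,dz)},\qquad q(x,dy)=\ell(x,y)K(x,dy).
\]
Then $\xi=\mu\otimes q$, and $\mu$ is invariant for $q$ and equivalent to $\lambda$. Since $\mu\ll q(y,\cdot)$ for all $y$, the stationary $q$-chain is ergodic. By Birkhoff's theorem, for almost every starting point the $q$-chain almost surely satisfies
\begin{equation}\label{eq:LLN}
L^n\to\mu,\qquad\frac1n\sum_{i<n}\log\ell(X_i,X_{i+1})\to H:=R(\xi\,\|\,\mu\otimes K).
\end{equation}
Started at $x$, the $q$-chain leaves $x$ after a geometric time, and its new position has a density. So \eqref{eq:LLN} also holds almost surely under its law $\mathbb Q_x$. For $\delta>0$, a change of measure gives
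\[
\PP_x(L^n\in G)\ge e^{-n(H+\delta)}\,\mathbb Q_x\Big(L^n\in G,\ \sum_{i<n}\log\ell(X_i,X_{i+1})\le n(H+\delta)\Big),
\]
and the last probability tends to $1$.
\end{proof}

\begin{lemma}\label{lem:dual}
For bounded continuous $f:S\to\R$,
\[
\Lambda(f)=\sup_{\mu\in\cP(S)}\{\mu(f)-I_0(\mu)\}=\sup_{\mu\in\cP(S)}\{\mu(f)-I(\mu)\}.
\]
\end{lemma}

\begin{proof}
Let $h>0$ be measurable and bounded away from $0$ and $\infty$, and put $Z=(h,T_fh)$. The function $\zeta(x,y)=Z^{-1}h(x)h(y)e^{(f(x)+f(y))/2}$ defines a measure $\xi\in\Xi$ with both marginals equal to $\mu=Z^{-1}h\,(T_fh)\,\pi$. Its density with respect to $\mu\otimes K$ is $e^{(f(x)+f(y))/2}h(y)/T_fh(x)$. By Jensen's inequality,
\[
I_0(\mu)\le\mu(f)+\int\log\frac{h}{T_fh}\,d\mu\le\mu(f)+\log\frac{\|h\|^2}{Z}.
\]
Such functions $h$ are dense in the positive cone of $L^2(\pi)$. Hence \eqref{eq:rayleigh} shows that $\Lambda(f)$ is at most the first supremum. That is at most the second, since $I_0\ge I$.

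Now let $c>\Lambda(f)$, let $u$ be given by Lemma \ref{lem:resolvent} for $f-c$, and put $u^N=\min\{u,N\}$. The ratio $u^N/Ku^N$ is at least $e^{f-c}$ on $\{u\le N\}$ and at least $1$ elsewhere. By \eqref{eq:DV}, $I(\mu)\ge\int_{\{u\le N\}}(f-c)\,d\mu$ for every $\mu$. As $u$ is finite everywhere, letting $N\to\infty$ gives $\mu(f)-I(\mu)\le c$.
\end{proof}

For a compactification $\bar S$ and $\omega\in\bar S\setminus S$, let $\rho_\omega$ be the infimum of $\rho(O\cap S)$ over open neighbourhoods $O$ of $\omega$. For $\bar S=S_\infty$ and $\omega=\infty$ this is $\rho$. If $f\in C(\bar S)$, then $\|T_f\|\ge e^{\inf_Of}\rho(O\cap S)$ by \eqref{eq:rayleigh}. Thus
\begin{equation}\label{eq:boundary}
\Lambda(f)\ge f(\omega)+\log\rho_\omega .
\end{equation}
The next lemma says that $f$ may be changed near infinity to any value below $\kappa$.

\begin{lemma}\label{lem:local}
Let $f\in C(S_\infty)$ with $\Lambda(f)<0$, let $c<\kappa$ be real, and put $f_j=\chi_jf+(1-\chi_j)c$. Then $\Lambda(f_j)<0$ for all large $j$.
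\end{lemma}

\begin{proof}
By \eqref{eq:boundary}, $f(\infty)<\kappa$. So there is a compact set $C$, with complement $B=S\setminus C$, such that
\[
\vartheta:=\max\big\{\|T_f\|,\ e^{\max\{c,\,\sup_Bf\}}\rho(B)\big\}<1 .
\]
Write $T_j=T_{f_j}$ and choose unit vectors $h_j$ with $(h_j,T_jh_j)\ge\|T_j\|-1/j$. Pass to a subsequence along which $\|T_j\|$ tends to its upper limit and $h_j=h+h_j'$, with $h'_j\to0$ weakly. Then $\|h\|^2+\|h_j'\|^2\to1$. Since $f_j\to f$ pointwise and boundedly, $T_jh\to T_fh$ in norm and $e^{f_j/2}h_j'\to0$ weakly. In particular,
\[
(h_j,T_jh_j)=(h,T_fh)+(h'_j,T_jh'_j)+o(1).
\]
Decompose $K=\one_BK\one_B+r\one_C+(\one_CK_a+\one_BK_a\one_C)$. The operator in brackets is compact, so it contributes $o(1)$ to $(h'_j,T_jh'_j)$. The first term contributes at most $\vartheta\|\one_Bh'_j\|^2$. For large $j$ we have $f_j=f$ on $C$, so by \eqref{eq:diag} the second contributes at most $\vartheta\|\one_Ch'_j\|^2$. Altogether $\|T_j\|\le\vartheta(\|h\|^2+\|h'_j\|^2)+o(1)=\vartheta+o(1)$.
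\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $\Lambda^*(\nu)=\sup_{f\in C(\bar S)}\{\nu(f)-\Lambda(f)\}$. Regard $I$ and $I_0$ as convex functions on the space of finite signed measures on $\bar S$ with the weak* topology, equal to $+\infty$ off $\cP(S)$. By Lemma \ref{lem:dual}, both have Legendre transform $\Lambda$. By the Fenchel-Moreau theorem, both have lower semi-continuous envelope $\Lambda^*$. Thus $\bar I=\Lambda^*$ is convex. It equals $I$ on $\cP(S)$, because $I$ is lower semi-continuous there. Its sub-level sets are compact, because $\cP(\bar S)$ is.

A function and its envelope have the same infimum over each open set, so Lemma \ref{lem:lower} gives the lower bound. Lemma \ref{lem:resolvent}, applied to $f-c$ with $c>\Lambda(f)$, gives
\[
\limsup_{n\to\infty}\frac1n\log\EE_xe^{nL^n(f)}\le\Lambda(f),\qquad f\in C(\bar S).
\]
Such a bound on exponential moments implies the upper bound with $\Lambda^*$ for compact sets \cite[Theorem 4.5.3]{DZ98}. All closed subsets of $\cP(\bar S)$ are compact, so the LDP follows.

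By \eqref{eq:boundary},
\begin{equation}\label{eq:delta}
\bar I(\delta_\omega)\le-\log\rho_\omega,\qquad\omega\in\bar S\setminus S.
\end{equation}
Now let $\bar S=S_\infty$ and $\nu=(1-\theta)\mu+\theta\delta_\infty$. Convexity and \eqref{eq:delta} give ``$\le$'' in \eqref{eq:Ibar}. For $f$ and $c$ as in Lemma \ref{lem:local},
\[
\bar I(\nu)\ge\lim_{j\to\infty}\nu(f_j)=(1-\theta)\mu(f)+\theta c .
\]
Since $\Lambda(f+b)=\Lambda(f)+b$ for constants $b$, the supremum of $\mu(f)$ over $\{\Lambda(f)<0\}$ is $\Lambda^*(\mu)=I(\mu)$. Taking suprema over $f$ and $c$ gives ``$\ge$''.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:obs}]
(a) Let $\bar S$ be the closure of the graph of $f$ in $S_\infty\times\R^p$. This is a compactification to which $f$ extends continuously. The contraction principle gives the LDP with rate function $z\mapsto\inf\{\bar I(\nu):\nu(f)=z\}$. This function is lower semi-continuous and has the same infimum over every open set as $z\mapsto\inf\{I(\mu):\mu(f)=z\}$. It is therefore the envelope of the latter.

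(b) For $\nu\in\cP(S_\infty)$ and $N\le\infty$, let $d_N(\nu)\le1$ be the infimum of those $\delta>0$ for which $\pi(F)\le\nu(F^\delta)+\delta$ for all closed $F\subseteq\{x\in\R^d:|x|\le N\}$. Here $F^\delta$ is the Euclidean $\delta$-neighbourhood. On $\cP(\R^d)$ we have $d_\infty=d_{LP}(\cdot,\pi)$.

Let $N<\infty$, $\eta>0$ and $\nu_k\to\nu$. Convergence in the L\'evy-Prohorov metric of the sphere $S_\infty$ shows that, for large $k$, we have $\nu(E)\le\nu_k(E^\eta)+\eta$ and $\nu_k(E)\le\nu(E^\eta)+\eta$ for all Borel $E\subseteq\{|x|\le N+2\}$. Then $|d_N(\nu_k)-d_N(\nu)|\le\eta$, so $d_N$ is continuous. Since $d_N\le d_\infty\le d_N+\pi(\{|x|>N\})$, so is $d_\infty$.

Let $\iota(\delta)$ be the infimum in the statement. Apply Theorem \ref{thm:compact} to the sets $\{d_\infty>\delta\}$ and $\{d_\infty\ge\delta\}$, and use that $I$ and $\bar I$ have the same infimum over each open set $\{d_\infty>\delta'\}$. This places the lower and upper limits between $-\iota(\delta+)$ and $-\iota(\delta-)$. The monotone function $\iota$ has at most countably many jumps.
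\end{proof}

\subsection{Proofs of the criteria for the LDP and for geometric ergodicity}

When $\kappa<\infty$, the chain can cheaply send a little mass to infinity and otherwise behave typically. The resulting empirical measures have finite support, so $I$ is large on them by \eqref{eq:atomic}. The escaping mass allows us to collect them into a closed set.

\begin{lemma}\label{lem:obstruction}
Let $\bar S$ be a compactification, and let $\omega\in\bar S\setminus S$ satisfy $\rho_\omega>0$. Put $E=\bar S\setminus\{\omega\}$. Then there is no $x\in S$ and no function $I'$ for which the large deviation bounds hold on $\cP(E)$.
\end{lemma}

\begin{proof}
Suppose that they hold. Let $\mu\in\cP(S)$, and let $G$ be an open neighbourhood of $\mu$ in $\cP(\bar S)$. The lower bound for $I'$ and the upper bound in Theorem \ref{thm:compact} give $I'(\mu)\ge\inf_{\overline G}\bar I$. Shrinking $G$ yields $I'(\mu)\ge\bar I(\mu)=I(\mu)$.

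The function $\psi=\chi_1(1-r)$ has compact support in $S$, so it extends continuously to $\bar S$. Let $b=\frac12\int\psi\,d\pi>0$. By \eqref{eq:delta} and convexity, there is a $\theta\in(0,\frac12)$ for which $\nu=(1-\theta)\pi+\theta\delta_\omega$ satisfies $\bar I(\nu)<b/2$. Let $O_j$ be the open ball of radius $1/j$ about $\omega$. The set
\[
G_j=\{\mu\in\cP(\bar S):\mu(\psi)>b,\ \mu(O_j)>\theta/2\}
\]
is open and contains $\nu$. By Theorem \ref{thm:compact} there are integers $n_1<n_2<\cdots$ with $\PP_x(L^{n_j}\in G_j)>e^{-n_jb/2}$.

The law of $(X_0,\dots,X_{n_j-1})$ on $S^{n_j}$ is inner regular, and $L^{n_j}$ is a continuous function of this vector. Hence there is a compact set $F_j\subseteq G_j$, consisting of finitely supported measures on $S$, with
\[
\PP_x(L^{n_j}\in F_j)>e^{-n_jb/2}.
\]
The union $F=\bigcup_jF_j$ is closed in $\cP(E)$. Indeed, if $\mu_k\in F_{j_k}$ and $j_k\to\infty$, then every limit point of $\{\mu_k\}$ in $\cP(\bar S)$ gives mass at least $\theta/2$ to $\omega$. By \eqref{eq:atomic}, $I'(\mu)\ge I(\mu)\ge\mu(\psi)>b$ for all $\mu\in F$. The upper bound for $F$ now gives $-b/2\le-b$, a contradiction.
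\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
By Proposition \ref{prop:A3}, i) and ii) are equivalent. If $\kappa=\infty$, then \eqref{eq:Ibar} shows that $\bar I=\infty$ on $\cP(S_\infty)\setminus\cP(S)$. So $I$ and $\bar I$ have the same compact sub-level sets. Open and closed subsets of $\cP(S)$ are traces of open and closed subsets of $\cP(S_\infty)$, so iii) follows from Theorem \ref{thm:compact}. Clearly iii) implies iv). Finally, iv) implies i) by Lemma \ref{lem:obstruction} with $\bar S=S_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:GE}]
If $\kappa>0$, apply Lemma \ref{lem:local} with $f\equiv-1$ and $0<c<\kappa$, and fix $j$ with $\Lambda(f_j)<0$. Lemma \ref{lem:resolvent} gives a locally bounded $u\ge1$ with $Ku\le e^{-f_j}u\le e^{-c}u+b\one_{C_{j+1}}$ for some $b<\infty$. For an irreducible aperiodic chain, this drift towards a small set implies geometric ergodicity \cite[Theorem 15.0.1]{MT09}.

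Conversely, a reversible geometrically ergodic chain satisfies $\|K-\Pi\|<1$, where $\Pi$ is the orthogonal projection onto the constants \cite{RR97,RT01}. Since $\rho(B_j)\le\|K-\Pi\|+\pi(B_j)$, we obtain $\rho<1$.
\end{proof}

\subsection{Proof for the Independent Metropolis-Hastings algorithm}

\begin{proof}[Proof of Theorem \ref{thm:IMH}]
The kernel in \eqref{eq:k} is $k(x,y)=\min\{1/w(x),1/w(y)\}$. Thus $k(x,y)^2\le1/(w(x)w(y))$, and the right-hand side has integral $1$ with respect to $\pi(dx)\pi(dy)$. So $K_a$ is Hilbert-Schmidt, and $\rho=r_\infty$ by Lemma \ref{lem:basic}(c). Moreover,
\[
r(x)=\Psi(w(x)),\qquad\text{where}\quad\Psi(t)=\int_S(1-w(y)/t)_+\hat J(y)\,dy .
\]
With $\Psi(0)=0$ and $\Psi(\infty)=1$, the function $\Psi$ is continuous and non-decreasing on $[0,\infty]$. Hence $\rho=\Psi(w_\infty)$, which is \eqref{eq:IMH}. Since $w$ is continuous and $\hat J>0$, we have $\Psi(t)=0$ exactly when $t\le\inf w$. Now apply Theorem \ref{thm:equiv}.
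\end{proof}

\subsection{Proof for the Random Walk Metropolis algorithm}

\begin{proof}[Proof of Theorem \ref{thm:RWM}]
Each $B_j$ contains a half-space $E=\{x:x_1>N\}$. With probability $1/2$, the proposed increment has a non-negative first coordinate. On this event a chain started in $E$ stays in $E$, whether or not the proposal is accepted. So $K(x,E)\ge1/2$ on $E$, and $\rho\ge1/2$ by Lemma \ref{lem:basic}(b). The second assertion follows from Theorem \ref{thm:equiv}.
\end{proof}

\appendix
\section{Appendix: Proofs for the Metropolis-adjusted Langevin algorithm and for Table \ref{tab}}
\renewcommand{\theequation}{App.\arabic{equation}}

For any MH chain on $\R^d$, define $s$ by \eqref{eq:s}. Detailed balance gives $s(x,y)=a(x,y)\sqrt{\pi(x)/\pi(y)}$. So the isometry $h\mapsto\sqrt\pi\,h$ from $L^2(\pi)$ onto $L^2(\lambda)$ turns $K_a$ into the integral operator with the symmetric kernel $s$. When $\pi\propto e^{-V}$,
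\begin{equation}\label{eq:sbounds}
s(x,y)\le\sqrt{J(y|x)J(x|y)},\qquad s(x,y)\le\bar Je^{-|V(x)-V(y)|/2}.
\end{equation}
Lemmas \ref{lem:sigma}--\ref{lem:accept} concern MALA.

\begin{lemma}\label{lem:sigma}
The operator $K_a$ is compact if and only if $\sigma(z,z')\to0$ as $\min\{|z|,|z'|\}\to\infty$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:basic}(c). If $Q_z$ and $Q_{z'}$ lie in $B_j$, then $\sigma(z,z')\le\|\one_{B_j}K_a\one_{B_j}\|$. This proves necessity.

For sufficiency, fix $N$ and let $\eta=\int_{|t|>N}\varphi(t)\,dt$. For non-negative $h,h'\in L^2(\lambda)$, \eqref{eq:sbounds} and the Cauchy-Schwarz inequality give
\[
\iint_{|y-m(x)|>N}s(x,y)h(x)h'(y)\,dy\,dx\le\sqrt\eta\,\|h\|_{L^2(\lambda)}\|h'\|_{L^2(\lambda)}.
\]
By symmetry the same bound holds for the region $|x-m(y)|>N$. Let $s_j$ be the restriction of $s$ to
\[
\{(x,y)\in B_j^2:|y-m(x)|\le N,\ |x-m(y)|\le N\}.
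\]
This is a symmetric kernel. If $s_j(x,y)s_j(y,x')>0$, then $|y-m(x)|\le N$ and $|x'-x|\le2N$. For given $x$, these points $y$ and $x'$ lie in a number of cubes that is bounded in terms of $N$ and $d$. Since $s\le\bar J$,
\[
\sup_x\iint s_j(x,y)s_j(y,x')\,dx'\,dy\le C_{N,d}\,\bar J\,\sup\{\sigma(z,z'):Q_z\text{ and }Q_{z'}\text{ meet }B_j\}.
\]
The right-hand side tends to $0$ as $j\to\infty$. By Schur's test, the left-hand side bounds the norm of the square of the self-adjoint operator with kernel $s_j$. Hence $\alpha\le2\sqrt\eta$. Let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:steep}
If \eqref{eq:semi} holds and $|\nabla V(x)|\to\infty$, then $K_a$ is compact.
\end{lemma}

\begin{proof}
Let $M=d^{-1/2}\inf_{Q_{z'}}|\nabla V|$, which tends to infinity with $|z'|$. Fix $x\in\R^d$ and $H>0$, and let $E=\{y\in Q_{z'}:|V(y)-V(x)|\le H\}$. This set is covered by the $2d$ sets $E_v=\{y\in E:\langle\nabla V(y),v\rangle\ge M\}$, where $v$ runs over the coordinate vectors and their negatives.

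If $y$ and $y+tv$ belong to $E_v$ and $t>0$, then $t\le1$, and \eqref{eq:semi} gives $2H\ge Mt-L_0$. So each line parallel to $v$ meets $E_v$ in a set of diameter at most $(2H+L_0)/M$. By Fubini's theorem, $\lambda(E)\le2d(2H+L_0)/M$. Now \eqref{eq:sbounds} yields
\[
\sigma(z,z')\le\bar J\big(e^{-H/2}+2d(2H+L_0)/M\big).
\]
Let $|z'|\to\infty$ and then $H\to\infty$, and apply Lemma \ref{lem:sigma}.
\end{proof}

\begin{lemma}\label{lem:flat}
If \eqref{eq:semi} holds, $r(x)\to0$, and $\liminf_{|x|\to\infty}|\nabla V(x)|<\infty$, then $\rho>0$.
\end{lemma}

\begin{proof}
Take points $x_k$ with $|x_k|\to\infty$ and $|\nabla V(x_k)|\le M$, and let $O_k$ be the unit ball about $x_k$. All constants below are independent of $k$. There is a $c_1>0$ with $J(y|x_k)\ge2c_1$ on $O_k$. Let $E_k=\{y\in O_k:a(x_k,y)\ge c_1\}$. Then
\[
c_1\lambda(O_k\setminus E_k)\le\int\big(J(y|x_k)-a(x_k,y)\big)\,dy=r(x_k)\to0,
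\]
so $\liminf_k\lambda(E_k)>0$.

For $y\in E_k$ we have $e^{V(x_k)-V(y)}J(x_k|y)\ge a(x_k,y)\ge c_1$. The first factor is at most $e^{M+L_0}$ by \eqref{eq:semi}, and the second is at most $\bar J$. So each factor is also bounded below by a positive constant. This means that $|V(y)-V(x_k)|$ and $|m(y)-x_k|$ are bounded on $E_k$. It follows that $a(y,y')\ge c_2>0$ for all $y,y'\in E_k$. By Lemma \ref{lem:basic}(b), $\rho\ge c_2\liminf_k\lambda(E_k)>0$.
\end{proof}

It remains to estimate $r$. For $y=m(x)+t$, let $g(x,t)=\log\frac{\pi(y)J(x|y)}{\pi(x)J(y|x)}$, so that
\begin{equation}\label{eq:accept}
1-r(x)=\int\min\{1,e^{g(x,t)}\}\varphi(t)\,dt .
\end{equation}
Put $p=\nabla V(x)$, $p'=\nabla V(y)$, and
\[
\Delta=p'-p,\qquad D=V(x)-V(y)-\langle p',x-y\rangle .
\]
Since $x-y=\frac\eps2p-t$ and $x-m(y)=\frac\eps2(p+p')-t$,
\begin{equation}\label{eq:g}
\begin{split}
g(x,t)&=V(x)-V(y)+\tfrac12\langle p+p',t\rangle-\tfrac\eps8|p+p'|^2\\
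&=D-\tfrac12\langle\Delta,t\rangle-\tfrac\eps8|\Delta|^2 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:accept}
In both cases of Theorem \ref{thm:MALA}(c), $r(x)\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:accept} and dominated convergence, it suffices to show that $\liminf_{|x|\to\infty}g(x,t)\ge0$ for each fixed $t$.

Consider case i). Define $D_0$ and $\Delta_0$ like $D$ and $\Delta$, at the same points $x$ and $y$, with $V_0$ in place of $V$. Strong convexity gives $D_0\ge c|y-x|^2$ for some $c>0$. A convex function with $L$-Lipschitz gradient satisfies $|\Delta_0|^2\le2LD_0$ \cite[Theorem 2.1.5]{Nes04}, as well as $|\Delta_0|\le L|y-x|$. The function $V-V_0$ and its gradient are bounded, so \eqref{eq:g} gives
\[
g(x,t)\ge\Big(1-\frac{\eps L}4\Big)c|y-x|^2-O(1+|y-x|).
\]
This tends to $+\infty$, because $|y-x|=|t-\frac\eps2\nabla V(x)|\to\infty$.

Consider case ii), and fix $N>\eps/8$. Since $\nabla^2V\to0$, we have $\nabla V(x)=o(|x|)$. Hence $y-x$ and $\Delta$ are $o(|x|)$. For large $|x|$, the point $y$ and the segment from $x$ to $x+2N\Delta$ therefore lie in a region where $V=V_0$ and the Hessian has norm at most $1/(2N)$. The function $z\mapsto V_0(z)-V_0(y)-\langle p',z-y\rangle$ is non-negative by convexity. At $x$ it has value $D$ and gradient $-\Delta$. Taylor's formula at $z=x+2N\Delta$ gives $0\le D-2N|\Delta|^2+N|\Delta|^2$. So, by \eqref{eq:g},
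\[
g(x,t)\ge\Big(N-\frac\eps8\Big)|\Delta|^2-\frac12|t||\Delta|\ge-\frac{|t|^2}{16N-2\eps}
\]
for large $|x|$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MALA}]
By Theorem \ref{thm:equiv} and Proposition \ref{prop:A3}, the LDP holds if and only if $\rho=0$, that is, if and only if $r\to0$ and $K_a$ is compact. Part (a) follows from Lemma \ref{lem:sigma}. Part (b) follows from Lemmas \ref{lem:steep}, \ref{lem:flat} and \ref{lem:basic}(c). In part (c), $V$ is the sum of a convex function and a function with bounded gradient, so \eqref{eq:semi} holds. In both cases $|\nabla V|\to\infty$, so (b) and Lemma \ref{lem:accept} give the LDP.
\end{proof}

The last lemma applies to any MH chain on $\R^d$. For a unit vector $v$, we write $x\to\infty v$ if $|x|\to\infty$ and $x/|x|\to v$.

\begin{lemma}\label{lem:direction}
Let $\Sigma(x)=r(x)+\int s(x,y)\,dy$. Suppose that $s(x,x+z)\le\bar s(z)$ for all large $|x|$ and all $z$, where $\bar s$ is integrable. Suppose also that $\Sigma(x)$ has a limit $\Sigma_v$ as $x\to\infty v$, for each unit vector $v$. Then $\rho=\sup_v\Sigma_v$.
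\end{lemma}

\begin{proof}
For $u=\pi^{-1/2}$ we have $Ku/u=\Sigma$. Lemma \ref{lem:basic}(a) and compactness of the unit sphere give $\rho\le\sup_v\Sigma_v$. For the converse, let $N>1$, and let $O$ and $O'$ be the balls about $\tau v$ with radii $N^2$ and $N^2-N$. For large $\tau$, the function $h=u\one_O$ satisfies
\[
\frac{(h,Kh)}{\|h\|^2}\ge\frac1{\lambda(O)}\int_{O'}\Big(\Sigma(x)-\int_{|z|>N}\bar s(z)\,dz\Big)dx .
\]
Letting $\tau\to\infty$ and then $N\to\infty$ gives $\rho\ge\Sigma_v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:table}]
Let $c=0$, $\gamma$ or $\infty$ according as $\beta<1$, $\beta=1$ or $\beta>1$. As $x\to\infty v$, we have $V(x+z)-V(x)\to c\langle v,z\rangle$ for almost every $z$.

\emph{RWM.} Here $s(x,x+z)=e^{-|V(x+z)-V(x)|/2}\hat J(z)\le\hat J(z)$. By dominated convergence and the symmetry of $\hat J$,
\[
\Sigma_v=\int\Big[\big(1-e^{-c\langle v,z\rangle}\big)_++e^{-c|\langle v,z\rangle|/2}\Big]\hat J(z)\,dz
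=1-\frac12\int\big(1-e^{-c|\langle v,z\rangle|/2}\big)^2\hat J(z)\,dz .
\]
Lemma \ref{lem:direction} gives $\rho=1$, formula \eqref{eq:RWM1}, and $\rho=1/2$ in the three cases.

\emph{MALA with $\beta\le1$.} The gradient $\nabla V(x)$ is bounded for large $|x|$, so $J(x+z|x)\le Ce^{-|z|^2/(4\eps)}$. By \eqref{eq:sbounds}, both $a(x,x+z)$ and $s(x,x+z)$ are dominated by an integrable function of $z$. As $x\to\infty v$, we have $\nabla V(x+z)\to cv$ for each $z$. Hence
\[
J(x+z|x)\to\varphi(z+\eps cv/2),\qquad J(x|x+z)\to\varphi(z-\eps cv/2)=e^{c\langle v,z\rangle}\varphi(z+\eps cv/2).
\]
The Hastings ratio therefore tends to $1$. So $r(x)\to0$, and $s(x,x+z)$ tends to the geometric mean of the two limits, which is $e^{-\eps c^2/8}\varphi(z)$. By Lemma \ref{lem:direction}, $\kappa=\eps c^2/8$.

\emph{MALA with $\beta>1$.} By Theorem \ref{thm:MALA}(b), $\rho=r_\infty$. The cases with $\kappa=\infty$ are covered by Theorem \ref{thm:MALA}(c). In the other cases we use \eqref{eq:accept}. Fix $t$. If $\beta>2$, then $|y|/|x|\to\infty$, so
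\[
g(x,t)\le V(x)-V(y)+\frac{|t|^2}{2\eps}\to-\infty,
\]
and $r\to1$. If $\beta=2$ and $\eps\gamma\ge2$, then $y=(1-\eps\gamma)x+t$ tends to infinity with $x$. For large $|x|$, \eqref{eq:g} becomes
\[
g(x,t)=\gamma\Big(1-\frac{\eps\gamma}2\Big)|y-x|^2-\gamma\langle y-x,t\rangle .
\]
For $\eps\gamma>2$ this tends to $-\infty$, so $r\to1$. For $\eps\gamma=2$ it equals $\gamma(2\langle x,t\rangle-|t|^2)$. As $x\to\infty v$, this tends to $+\infty$ or $-\infty$ according to the sign of $\langle v,t\rangle$, so $r\to1/2$.
\end{proof}

\begin{remark}\label{rem:origin}
If $V(x)=\gamma|x|^\beta$ on all of $\R^d$ and $\beta\le1$, then $V$ is not differentiable at the origin. This does not affect the proof for RWM. For MALA, (A.1) and (A.2) hold on $S=\R^d\setminus\{0\}$. Take $\bar S=\R^d\cup\{\infty\}$ and $\omega=\infty$. The computation above involves only large $|x|$ and gives $\rho_\omega=e^{-\eps c^2/8}>0$. By Lemma \ref{lem:obstruction}, the LDP on $\cP(\R^d)$ fails for these targets too.
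\end{remark}

\end{document}
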